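\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\tr{{\rm tr}}
\def\H{{\rm H}}
\def\N{{\rm N}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\sA{{\cal A}}
\def\sB{{\cal B}}
\def\sE{{\cal E}}
\def\sF{{\cal F}}
\def\sL{{\cal L}}
\def\sM{{\cal M}}
\def\sO{{\cal O}}
\def\sT{{\cal T}}
\def\bq{{\bf q}}
\def\bk{{\bf k}}

\title{Birational properties of commutator varieties in $\SL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

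\begin{document}
\maketitle

\begin{abstract}
\noindent Let $k$ be a field and let $\alpha\in\SL(n)(k)$ be regular semisimple, $n\geq 3$.
We show that the variety of solutions of $ABA^{-1}B^{-1}=\alpha$ in $\SL(n)\times\SL(n)$
is birationally equivalent to an explicit norm equation over an affine space. It is always
$k$-unirational, and it is $k$-rational whenever the characteristic polynomial of $\alpha$ is
reducible over $k$. In characteristic zero its unramified Brauer group is $\Br(k)$, and over a
number field it satisfies weak approximation. The case $n=2$, where the last two properties can
fail, is due to Bandman, Kunyavski\u\i, and Skorobogatov.
\end{abstract}

\section*{Introduction}

Let $k$ be a field and let $\alpha\in\SL(n)(k)$ be {\em regular semisimple}, that is, a matrix
with separable characteristic polynomial. The {\em commutator variety} $S_\alpha$ is the reduced
closed subvariety of $\SL(n)\times\SL(n)$ with equation
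$$ABA^{-1}B^{-1}=\alpha.$$
We study the birational type of $S_\alpha$ over $k$ and, for number fields, its rational points.

Thompson \cite{Th} proved that $S_\alpha$ has a $k$-point if $k$ has more than three elements.
Larsen and Lu \cite{LL21} computed the dimension of the fibres of the commutator map; see also
\cite{Lu}. Rapinchuk, Benyash-Krivetz, and Chernousov \cite{RBKC} showed that the analogous variety
in $\GL(n)\times\GL(n)$ is rational for general $\alpha$, and raised the question of rationality when
the determinants are fixed. For $n=2$ and ${\rm char}(k)\neq2$ this was settled by Bandman,
Kunyavski\u\i, and Skorobogatov \cite[Theorems 3.2, 3.4]{BKS}. They realised $S_\alpha$ as an open
subset of a conic bundle over a Markoff surface, and proved that it is $k$-rational exactly when the
characteristic polynomial of $\alpha$ is reducible or $\tr(\alpha)-2$ is a square. They also proved
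that weak approximation holds up to the Brauer--Manin obstruction. For some $\alpha$ the
unramified Brauer group in their case is larger than $\Br(k)$.

In this paper we treat every $n\geq3$. The conic bundle is replaced by a norm equation
\begin{equation}
\N_{L/K}(p)=M(0)/M(1), \label{intro}
\end{equation}
where $K$ is the function field of $\A^{n(n-1)}_k$, the monic polynomial $M$ has some of the coordinates
of this space as its coefficients, and $L/K$ is an explicit extension of degree $n$.
Our main result, Theorem \ref{main}, says that $S_\alpha$ is $k$-unirational over any field,
and that it is $k$-rational as soon as the characteristic polynomial of $\alpha$ is reducible over
$k$. No condition is imposed on the degrees of the factors. The Brauer classes found in \cite{BKS}
turn out to be peculiar to $n=2$: for $n\geq3$ the unramified Brauer group is $\Br(k)$ in
characteristic zero, and weak approximation holds over every number field, for every $\alpha$.

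We do not decide whether $S_\alpha$ is $k$-rational when the characteristic polynomial is
irreducible. In this case we show that, in characteristic zero, the smooth proper models of $S_\alpha$
have universally trivial Chow group of zero-cycles unless $n$ is a prime power.

In place of trace coordinates we use the plane curve $\det(z-(x+y\alpha)B)=0$ and the
spectral correspondence of Beauville, Narasimhan, and Ramanan \cite{BNR}. A factor of the
characteristic polynomial of $\alpha$ gives a divisor on this curve, by which the spectral line bundle
can be twisted. This reduces the rationality problem to a matrix equation of size $m$, the greatest
common divisor of the degrees of the factors. The idea of reducing to a greatest common divisor by
Hecke modifications is familiar from the work of King and Schofield \cite{KS} on vector bundles.
A matrix version of the classical continued fraction of a Jacobi matrix then turns our equation
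into a commutator equation in $\GL(m)$ in which only {\em one} determinant is prescribed, and this
is solved by the linear algebra of \cite{RBKC}. When all eigenvalues of $\alpha$ lie in $k$, one can
also approach $S_\alpha$ through the coordinates of Fock and Goncharov \cite{FG}. These need
an $\alpha$-invariant complete flag, which in general does not exist over $k$.

\section{Preliminaries}

\subsection{A criterion for birational equivalence}

We shall compare varieties through their points with values in fields.

\begin{lem}\label{crit}
Let $\sM$ be a functor from field extensions of $k$ to sets. Let $X$ and $X'$ be integral
$k$-varieties of the same dimension whose functors of points are subfunctors of $\sM$. Assume
that $X'$ is {\em saturated}: an element of $\sM(K)$ that lies in $X'(K')$ for some extension $K'/K$
lies in $X'(K)$. If the generic point of $X'$ belongs to $X(k(X'))$, then $X$ and $X'$ are
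birationally equivalent.
\end{lem}
{\em Proof.} The generic point of $X'$ gives a point $\xi\in X$ and an embedding
$k(\xi)\subset k(X')$. By saturation, the tautological element of $X(k(\xi))$ lies in $X'(k(\xi))$.
Its extension to $k(X')$ is the generic point of $X'$, so $k(\xi)=k(X')$. Comparing dimensions, we see
that $\xi$ is the generic point of $X$. \hfill$\Box$

\subsection{Norm equations}

Let $K$ be a field, let $f\in K[z]$ be monic and separable of degree $n$, and let $L=K[z]/(f)$.
For $c\in K^\times$ we write $Y(f,c)$ for the $K$-variety $\N_{L/K}(p)=c$. It is a torsor for
$R^1_{L/K}(\G_{m,L})$, and it is $K$-rational if $f$ has a root in $K$. We use the following known result.

\begin{theo}\label{VK}
Assume that ${\rm char}(K)=0$ and that $f$ has Galois group $S_n$. Let $Y^c$ be a smooth proper model of
$Y(f,c)$. Then $\Br(K)\to\Br(Y^c)$ is surjective. If $K$ is a number field, then $Y(f,c)$ satisfies
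the Hasse principle and weak approximation.
\end{theo}
Indeed, $\H^1(K,\Pic(\overline{Y^c}))=0$ by a theorem of Voskresenski\u\i\ and Kunyavski\u\i\
\cite{VK, Vos}; see \cite[Lemme 2.1]{CTHS} for the passage from the torus to its torsors.
This gives the first statement, and the second then follows from \cite[\S 8]{San}.

\begin{defi}{\rm
Let $v$ be a discrete valuation of $K$ with ring $\sO$ and completion $K_v$. The pair $(f,c)$ is
{\em good at} $v$ if one of the following holds:

(a) $f$ has a root in $K_v$;

(b) $c\in\sO^\times$, $f\in\sO[z]$, and the reduction of $f$ has a simple root in an algebraic
closure of the residue field.}
\end{defi}

\begin{lem}\label{model}
If $(f,c)$ is good at $v$, then $Y(f,c)$ extends to a torsor for a smooth group scheme over $\sO$
with connected fibres.
\end{lem}
{\em Proof.} Let $\sO_L$ be the integral closure of $\sO$ in $L$, and let $\bar\kappa$ be an
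algebraic closure of the residue field. In both cases some prime of $\sO_L$ is unramified over
$\sO$, so $\sO_L\otimes\bar\kappa\cong\bar\kappa\times R$ for some $\bar\kappa$-algebra $R$.
In case (a) there is a prime of residue degree 1, so after multiplying $c$ by a norm we can assume
that $c\in\sO^\times$ in both cases. The scheme $\N_{\sO_L/\sO}(p)=c$ is then a flat model of $Y(f,c)$.
Its geometric special fibre is isomorphic to the variety of units of $R$, which is smooth and
connected. The same applies with $c=1$, which gives the group scheme. \hfill$\Box$

\medskip

The next proof is an instance of the fibration method, cf.~\cite{Sko}.

\begin{prop}\label{fib}
Let ${\rm char}(k)=0$ and $K=k(\A^d_k)$. Assume that $f$ has Galois group $S_n$ over $K$ and that $(f,c)$ is
good at each codimension $1$ point of $\A^d_k$. Let $X$ be a smooth proper $k$-variety with the same
function field as $Y(f,c)$.

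{\rm (i)} The map $\Br(k)\to\Br(X)$ is surjective.

{\rm (ii)} If $k$ is a number field and $X(k)$ is Zariski dense, then $X$ satisfies weak approximation.
\end{prop}
{\em Proof.} (i) By Theorem \ref{VK}, an element of $\Br(X)$ comes from some $\beta\in\Br(K)$. Let
$\xi\in\A^d_k$ have codimension 1. The special fibre of the model in Lemma \ref{model} defines a
valuation of $k(X)$ above $\xi$ with ramification index 1, and $k(\xi)$ is algebraically closed
in its residue field. Hence $\beta$ has trivial residue at $\xi$. By purity, $\beta\in\Br(\A^d_k)=\Br(k)$.

(ii) Choose a dense open set $U_0\subset\A^d_k$ on which $f$ is regular and separable and $c$ is
invertible. The norm equation defines a smooth morphism $\rho\colon X_0\to U_0$, and it is enough to
prove weak approximation for $X_0$. Spread out the models of Lemma \ref{model} at the codimension 1
points outside $U_0$. We obtain finitely many open sets $U_i$, whose union $U\supset U_0$ has complement of
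codimension at least 2, and torsors $X_i\to U_i$ for smooth groups with connected fibres, which agree with $X_0$ over
$U_0\cap U_i$.

Let $S$ be a finite set of places and let $Q_v\in X_0(k_v)$ for $v\in S$. By Hilbert's irreducibility
theorem, $f$ has Galois group $S_n$ at some $P'\in U_0(k)$. By Chebotarev's theorem there are finitely
many places outside $S$, where this polynomial is unramified and $c(P')$ is a unit, whose Frobenius elements
represent all conjugacy classes of $S_n$. Add them to $S$, with points $Q_v$ above $P'$. No proper subgroup
of a finite group meets all conjugacy classes. So, by Krasner's lemma, $f$ has Galois group $S_n$ at any $P\in U_0(k)$
that is close enough to $\rho(Q_v)$ for all $v\in S$.

Fix $P_0\in\rho(X_0(k))$. Choose $P_1\in U_0(k)$ close to $\rho(Q_v)$ for $v\in S$, such that the line
$\Lambda$ through $P_0$ and $P_1$ lies in $U$. This excludes only a proper closed set of points $P_1$.
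By Lang's theorem and Hensel's lemma applied to the $X_i$, there is a finite set $S'\supset S$, containing
the archimedean places, such that for $v\notin S'$ the fibre of $\rho$ above any $v$-integral point
of $\Lambda\cap U_0$ has a $k_v$-point. By Tsen's theorem, $\rho$ has a rational section over $\Lambda_{k'}$
for some finite extension $k'/k$. Let $v_0\notin S'$ be completely split in $k'$. Then the fibres above all but
finitely many points of $\Lambda(k)$ have $k_{v_0}$-points.

Strong approximation on $\Lambda$ away from $v_0$ gives a point $P\in(\Lambda\cap U_0)(k)$ outside this finite set,
integral outside $S'\cup\{v_0\}$, close to $P_1$ at $S$, and close to $P_0$ at $S'\setminus S$. The fibre
$\rho^{-1}(P)$ has points everywhere locally, including points close to $Q_v$ for $v\in S$. We conclude by
Theorem \ref{VK}. \hfill$\Box$

\subsection{Commutators with one prescribed determinant}

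We call a matrix {\em cyclic} if it has a cyclic vector, and we write $[P,Q]=PQP^{-1}Q^{-1}$.
The following argument goes back to \cite{RBKC}.

\begin{lem}\label{GL}
Let $K$ be a field, $b\in K^\times$, and $V=\{(P,Q)\in\GL(m)\times\GL(m):\det Q=b\}$. The commutator map
$V\to\SL(m)$ is dominant, and $K(V)$ is purely transcendental over $K(\SL(m))$.
\end{lem}
{\em Proof.} The equation $[P,Q]=\beta$ reads $PQ=\beta QP$. Fix $\beta$ and the first $m-1$ columns of
$Q$. The conditions that $\det Q=b$ and that $Q$ and $\beta Q$ have the same characteristic
polynomial are $m$ affine linear equations for the last column. Suppose that the fixed columns are the standard
vectors numbered $2,\dots,m$, and that $\beta={\rm diag}(\lambda_1,\dots,\lambda_m)$ with
$\lambda_i\cdots\lambda_m\neq1$ for $2\le i\leq m$. Then the system is diagonal with coefficients $\pm1$ and
$\pm(1-\lambda_i\cdots\lambda_m)$, and both $Q$ and $\beta Q$ are cyclic. Hence for general $\beta$ and
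general columns the system has a unique solution, and $Q$, $\beta Q$ are cyclic. The matrix $P$ then
runs through the invertible elements of an $m$-dimensional vector space. This describes a non-empty
open subset of the irreducible variety $V$ as an open subset of a vector bundle over an open subset of
$\SL(m)\times\A^{m(m-1)}$. \hfill$\Box$

\section{Commutators and plane curves}

From now on $k$ is any field, $n\geq3$, and $\alpha\in\SL(n)(k)$ is regular semisimple. Put
$$N=n(n-1)/2,\qquad g=(n-1)(n-2)/2=N-n+1,\qquad h(x,y)=\det(x+y\alpha).$$
The form $h$ is separable and $h(1,0)=h(0,1)=1$. Let $Z\subset\P^1_k$ be its zero scheme. We have
$Z={\rm Spec}(E)$, where $E=k[\theta]/(h(1,\theta))$ and $\theta=y/x$. On $Z$ we always trivialise $\sO(1)$ by $x$.

\subsection{Irreducibility}

We count points, as in \cite{LL21, Lu}.

\begin{prop}\label{irr}
The variety $S_\alpha$ is geometrically irreducible of dimension $n^2-1$.
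\end{prop}
{\em Proof.} The property is constructible on the $\mathbb Z$-scheme of regular semisimple elements
of $\SL(n)$, so we can assume that $k$ is finite. Let $\F_q\supset k$ and $G=\SL(n)(\F_q)$. By Frobenius' formula,
$|S_\alpha(\F_q)|=|G|\sum_\chi\chi(\alpha)/\chi(1)$, the sum being over the irreducible characters of $G$.
Orthogonality and the Cauchy--Schwarz inequality give
$$\Big|\sum_{\chi\neq1}\frac{\chi(\alpha)}{\chi(1)}\Big|^2\leq|C_G(\alpha)|\sum_{\chi\neq1}\chi(1)^{-2}.$$
Here $|C_G(\alpha)|\leq2q^{n-1}$. For large $q$ every $\chi\neq1$ has $\chi(1)\geq q^{n-1}-1$ by \cite{LaS}.
By \cite[Theorem 1.1]{LS}, $\sum_{\chi\neq1}\chi(1)^{-t}\to0$ as $q\to\infty$ for any fixed $t>2/n$, and we can take $t=1$.
So the right-hand side tends to 0, and $|S_\alpha(\F_q)|\sim q^{n^2-1}$. By the Lang--Weil estimate,
$S_\alpha$ has dimension $n^2-1$ and only one geometric component of this dimension. There are no smaller
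components, because $S_\alpha$ is a fibre of a morphism $\SL(n)\times\SL(n)\to\SL(n)$ of smooth varieties. \hfill$\Box$

\subsection{Framed triples and spectral curves}\label{spec}

We write $0=(1:0)$ and $\infty=(0:1)$, and trivialise $\sO(1)$ at these points by $x$ and by $y$, respectively.

\begin{defi}{\rm
A {\em framed triple} over a field $K\supset k$ consists of

(1) a vector bundle $\sE$ of rank $n$ on $\P^1_K$;

(2) a map $\phi\colon\sE\to\sE(1)$ with $\det\phi=h$;

(3) an isomorphism of fibres $A\colon\sE_0\to\sE_\infty$ such that $A\phi_0=\phi_\infty A$;

(4) a generator $s$ of the cokernel of $\phi$, called the framing.}
\end{defi}
Since $h$ is separable, the cokernel of $\phi$ is a free module of rank 1 over $E_K=E\otimes_kK$.
If $\deg\sE=\delta$, then any isomorphism $\det\sE\cong\sO(\delta)$ turns $\det A$ into an element of $K^\times$,
which does not depend on the choice. Let $\sM_{\delta,a}(K)$ be the set of isomorphism classes of framed
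triples with $\deg\sE=\delta$ and $\det A=a$.

\begin{lem}\label{S}
The set $S_\alpha(K)$ is naturally identified with the set of elements of $\sM_{0,1}(K)$ for which $\sE$ is trivial.
\end{lem}
{\em Proof.} Fix a cyclic vector $v_0\in k^n$ of $\alpha$. To $(A,B)$ we attach $\sE=\sO^n$, $\phi=(x+y\alpha)B$, the
matrix $A$, and the image of $v_0$ in the cokernel. Condition (3) is $AB=\alpha BA$. If $\sE$ is trivial, then $\H^0(\sE)$ maps
isomorphically onto the cokernel, and framings are the same as cyclic vectors of $\phi_\infty\phi_0^{-1}$.
This matrix has the same characteristic polynomial as $\alpha$. So there is a unique basis of $\H^0(\sE)$ in which it
equals $\alpha$ and $s=v_0$. \hfill$\Box$

\medskip

The {\em spectral curve} of a framed triple is the curve $\Gamma\subset\P^2_K$ given by
$F=\det(z-\phi)=0$. By (2) and (3), the form $F$ lies in the affine space $\sF$ of forms
\begin{equation}
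F=z^n+\sum_{i=1}^{n-1}f_i\,(x^i+y^i)z^{n-i}+(-1)^nh(x,y)+xyz\,G(x,y,z),\label{F}
\end{equation}
where $\deg G=n-3$. We have $\dim\sF=n-1+g=N$. We write
$$f(z)=F(1,0,z)=F(0,1,z)=z^n+f_1z^{n-1}+\dots+f_{n-1}z+(-1)^n.$$
Every curve in $\sF$ meets the line $z=0$ transversally in $Z$. Thus it is reduced, and each of its
components meets $Z$. Let $\sF^\circ\subset\sF$ be the open set where $\Gamma$ is smooth and $f$ is separable.

\begin{lem}
The set $\sF^\circ$ is not empty.
\end{lem}
{\em Proof.} If $f$ is separable, then $\Gamma$ is smooth at its points on $xyz=0$. Consider the torus
$xz\neq0$, $y=1$. Let $W$ be the space of differences of the functions $F/xz$, $F\in\sF$. If $n\geq4$,
then $W$ contains $1,x,z$, so a singularity at a given point imposes three independent conditions on $F$.
If $n=3$, then $W$ is spanned by $1$, $u=z(1+x^{-1})$, and $u'=x+x^{-1}$. The form $du$ never vanishes, and
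$du\wedge du'$ vanishes only for $x=\pm1$. So a singularity imposes at least two conditions on these curves,
and three elsewhere. In both cases the forms with a singularity in the torus lie in a set of dimension
less than $N$. \hfill$\Box$

\medskip

The projection $\pi\colon\Gamma\to\P^1_K$ given by $(x:y)$ is finite of degree $n$, and
$\pi_*\sO_\Gamma=\bigoplus_{i=0}^{n-1}\sO(-i)$. Pairs $(\sE,\phi)$ with spectral curve $\Gamma$ are the same as torsion-free
sheaves $\sL$ on $\Gamma$ of rank 1 on each component, with $\sE=\pi_*\sL$ and $\phi$ given by multiplication by $z$,
cf.~\cite[Proposition 3.6]{BNR}. The framing is a generator of $\sL|_Z$. If $F\in\sF^\circ$, then $\Gamma$ has genus $g$ and
$\sL$ is a line bundle of degree $N+\deg\sE$. In this case $\sE$ is trivial if and only if
\begin{equation}
\deg\sL=N\quad\text{and}\quad\H^0(\Gamma,\sL(-1))=0.\label{triv}
\end{equation}
As $\sL(-1)$ then has degree $g-1$, this holds for a general line bundle of degree $N$.

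Let $\sM^\circ_{\delta,a}\subset\sM_{\delta,a}$ be given by the condition $F\in\sF^\circ$. Let ${\mathfrak p}$ be a
closed point of $Z$, defined by a factor $h_{\mathfrak p}\in k[x,y]$ of $h$. We view it as a divisor on $\Gamma$.

\begin{lem}\label{Hecke}
Replacing $\sL$ by $\sL({\mathfrak p})$ gives an isomorphism of functors
$\sM^\circ_{\delta,a}\cong\sM^\circ_{\delta+\deg{\mathfrak p},\,a'}$, where
$a'=a\,h_{\mathfrak p}(0,1)/h_{\mathfrak p}(1,0)$.
\end{lem}
{\em Proof.} The inclusion $\pi_*\sL\subset\pi_*\sL({\mathfrak p})$ commutes with $\phi$ and has determinant
$h_{\mathfrak p}$. It is an isomorphism at $0$ and $\infty$, so it transports $A$, and $\det A$ changes as
stated. The function $z/x$ is a local parameter of $\Gamma$ at ${\mathfrak p}$, and we transport the framing by dividing it
by $z/x$ at this point. All of this is invertible. \hfill$\Box$

\medskip

The following dimension count will let us recognise general triples.

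\begin{lem}\label{dim}
Let $k$ be algebraically closed. Let $R$ be an irreducible variety of dimension $n^2-1$ carrying an algebraic
family of pairwise non-isomorphic framed triples, with fixed $\sE$ and fixed $\det A$, in which $\phi_0$ is always
cyclic. Then $R\to\sF$ is dominant. For general $F$ the line bundles $\sL$ attached to the points above $F$ are
dense in a component of $\Pic(\Gamma)$.
\end{lem}
{\em Proof.} Since $\phi_0$ is cyclic, for given $\phi$ the possible maps $A$ form a set of dimension at most $n-1$.
Let $R'$ be a component of the fibre above some $F\in\sF$. For large $j$, Serre duality shows that
the spaces $\Hom(\sL,\sO_\Gamma(j))$ form a vector bundle on $R'$ of rank $d+1-g$, where
$d=\chi(\sO_\Gamma(j))-\chi(\sL)$. A general element $\sigma$ of such a space is an isomorphism along $Z$.
It is then injective, and its cokernel defines a subscheme of $\Gamma$ of length $d$. This subscheme and
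$\sigma(s)\in E^\times$ determine $(\sL,s,\sigma)$ up to isomorphism. Moreover, $(\sL,s)$ has no non-trivial
automorphisms, since each component of $\Gamma$ meets $Z$.

The subschemes of length $e\geq 1$ supported at one point of the plane form a variety of dimension $e-1$ \cite{Iar}.
So the Hilbert scheme of $d$ points on the reduced curve $\Gamma$ has dimension at most $d$. Therefore
$$\dim R'+(d+1-g)\leq d+n+(n-1),$$
that is, $\dim R'\leq g+2(n-1)=n^2-1-N$. Hence $R\to\sF$ is dominant and equality holds for general $F$. For
$F\in\sF^\circ$ the fibres of $R'\to\Pic(\Gamma)$ have dimension at most $2(n-1)$, since $s$ matters only up to a scalar.
Thus the image has dimension $g$. \hfill$\Box$

\subsection{The norm equation}\label{normeq}

Let $\A^{2N}_k$ be the space of pairs of polynomials $(M,\zeta)$ in a variable $\tau$, where $M$ is monic of
degree $N$ and $\deg\zeta<N$. In the affine chart $(x,y,z)=(1-\tau,\tau,z)$ of $\P^2$ such a pair defines a
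subscheme $D=\{M(\tau)=0,\ z=\zeta(\tau)\}$ of length $N$. It lies on $\Gamma$ if and only if
\begin{equation}
F(1-\tau,\tau,\zeta(\tau))\equiv0\pmod{M(\tau)}.\label{inc}
\end{equation}
These are $N$ affine linear equations for $F\in\sF$. Any $N$-dimensional space of polynomials takes independent
values at $N$ general points, so for general $(M,\zeta)$ there is a unique solution. In this way
$F$ and $f$ become polynomials over
$$K=k(\A^{2N}_k).$$
We put $L=K[z]/(f)$ and $c=M(0)/M(1)$.

Let $\overline\sF\cong\P^N_k$ be the closure of $\sF$ in the projective space of forms of degree $n$.

\begin{lem}\label{codim}
The rational map $\A^{2N}_k\dashrightarrow\overline\sF$ is dominant, and its generic fibre is birationally equivalent to
$\Sym^N(\Gamma)$. It sends each point of codimension $1$ to a point of codimension at most $1$.
The Galois group of $f$ over $K$ is $S_n$.
\end{lem}
{\em Proof.} Fix a geometric point $F$ of $\overline\sF$. The left-hand side of (\ref{inc}) vanishes identically for at most finitely many
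$\zeta$. For any other $\zeta$ it has finitely many monic divisors. So the solutions $(M,\zeta)$ of (\ref{inc}) form
a set of dimension at most $N$. The map is defined at the points of codimension at most 1, and its graph satisfies
(\ref{inc}). This gives dominance and the statement about codimension.
For $F\in\sF^\circ$ the solutions of (\ref{inc}) form an open subset of $\Sym^N(\Gamma)$, which is geometrically integral.
It follows that $k(f_1,\dots,f_{n-1})$ is algebraically closed in $K$. Over this subfield $f$ has Galois group $S_n$, because
$S_n$ acts faithfully on the irreducible variety $z_1\cdots z_n=1$ of its roots. \hfill$\Box$

\begin{prop}\label{birat}
The function field of $S_\alpha$ is isomorphic over $k$ to the function field of the $K$-variety $Y(f,c)$.
\end{prop}
{\em Proof.} Let $U\subset\A^{2N}_k$ be the open set where (\ref{inc}) has a unique solution, this solution is in
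$\sF^\circ$, the divisor $D$ avoids $xyz=0$, and $\sL=\sO_\Gamma(D)$ satisfies (\ref{triv}). By Lemma \ref{codim}, $U$ is not empty.
Let $X'\to U$ be given by $\N(p)=c$, where $p$ is a polynomial in $z$ modulo $f$. It is geometrically integral of dimension
$2N+n-1=n^2-1$.

To a point of $X'$ we attach a framed triple. Take $\sE=\pi_*\sL$, and let the framing be the restriction to $Z$ of the
canonical section $\sigma$ of $\sO_\Gamma(D)$. The fibres $\sE_0$ and $\sE_\infty$ are free modules of rank 1
over the ring of polynomials in $z$ modulo $f$, both generated by $\sigma$. Define the module map $A$ by $A\sigma=p\sigma$.
The binary form
$$\Delta=\sigma\wedge\phi\sigma\wedge\dots\wedge\phi^{n-1}\sigma$$
is the determinant of $\pi_*\sO_\Gamma\to\pi_*\sO_\Gamma(D)$. So it is proportional to $(x+y)^NM(y/(x+y))$, and
$$\det A=\N(p)\,\Delta(0,1)/\Delta(1,0)=\N(p)\,M(1)/M(0)=1.$$
By Lemma \ref{S} we have obtained a point of $S_\alpha$. Conversely, $\sigma$ is the only section of $\sE$ that lifts the framing,
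$D$ is its divisor, and $p$ is read off from $A$. Thus $X'$ is a saturated subfunctor of $\sM_{0,1}$, and we conclude by
Proposition \ref{irr} and Lemma \ref{crit}. \hfill$\Box$

\begin{prop}\label{good}
The pair $(f,c)$ is good at every codimension $1$ point $\xi$ of $\A^{2N}_k$.
\end{prop}
{\em Proof.} By Lemma \ref{codim}, the image of $\xi$ in $\overline\sF$ has codimension at most 1. If it is
not in $\sF$, then it is the generic point of the hyperplane at infinity. Then $f_1,\dots,f_{n-1}$ have the same negative
valuation. The Newton polygon of $f$ has a side of length 1, so (a) holds.

Now let the image of $\xi$ lie in $\sF$, and let $\bar f$ be the reduction of $f$. The polynomials without a simple root
have at most $n/2$ distinct roots, subject to one relation. They form a set of dimension at most
$\lfloor n/2\rfloor-1\leq n-3$ in the space of $(f_1,\dots,f_{n-1})$. Hence $\bar f$ has a simple root, and (b) holds unless
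$\xi$ is the generic point of $M(0)=0$ or of $M(1)=0$.

Suppose that $M(0)=0$ at $\xi$; the other case is the same. Then (\ref{inc}) shows that $\zeta(0)$ is a root of $\bar f$.
So for a fixed $F\in\sF$ the solutions of (\ref{inc}) with $M(0)=0$ form a set of dimension at most $N-1$, by the count
in Lemma \ref{codim}. Therefore $\xi$ maps to the generic point of $\sF$, and $\bar f$ is separable. The root $\zeta(0)$ lifts by
Hensel's lemma, and (a) holds. \hfill$\Box$

\begin{prop}\label{Lrat}
The field $L$ is purely transcendental over $k$.
\end{prop}
{\em Proof.} By Lemma \ref{codim}, $L$ is the function field of the variety of triples $(F,\lambda,D)$ with
$f(\lambda)=0$ and $D\in\Sym^N(\Gamma)$. Given $(F,\lambda)$, the curve $\Gamma$ has the rational point $(1:0:\lambda)$.
So $\Sym^N(\Gamma)$ is birationally equivalent to $\Sym^g(\Gamma)\times\P^{n-1}$. The forms $G$ in (\ref{F}) make up a
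space of dimension $g$, so $G$ is uniquely determined by $f$ and $g$ general points of $\Gamma$. Hence $L$ is the function field
of the product of $\P^{n-1}_k$, $\Sym^g(\A^2_k)$, and the variety of pairs $(f,\lambda)$. The second factor is rational, by
interpolation as above. The third is rational, since $f/(z-\lambda)$ is an arbitrary monic polynomial of degree $n-1$ with constant term
$(-1)^{n-1}/\lambda$. \hfill$\Box$

\section{Block normal forms}

In this section we fix a factorisation $n=rm$ with $r\geq2$, and an element $a\in k^\times$. Our aim is the following statement.

\begin{prop}\label{R}
There is a $k$-rational variety $R$ of dimension $n^2-1$, carrying an algebraic family of framed triples with
$\sE=\sO(1)^m\oplus\sO^{n-m}$ and $\phi_0$ cyclic, which makes $R$ a saturated subfunctor of $\sM_{m,a}$.
\end{prop}

We treat $(n\times n)$-matrices as $(r\times r)$-matrices of blocks of size $m$, and write $e_1,\dots,e_r$ for the block columns
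of the identity. An $(n\times m)$-matrix $u$ is {\em block cyclic} for $Y$ if
$$\Delta(Y,u):=\det(u,Yu,\dots,Y^{r-1}u)\neq0.$$
Then $Y^ru=\sum_{j=1}^rY^{r-j}uc_j$ for unique $(m\times m)$-matrices $c_j$. So there is a unique block basis
$v_1=u,v_2,\dots,v_r$, the {\em companion basis}, such that
\begin{equation}
Yv_j=v_{j+1}+v_1c_j\qquad(1\leq j\leq r,\ v_{r+1}=0).\label{comp}
\end{equation}
In this basis $Y$ is the {\em companion matrix} $C$ with first block row $(c_1,\dots,c_r)$. We have
$\det C=\pm\det c_r$, with a sign that depends only on $m$ and $r$.

\subsection{Triples of degree $m$}\label{degm}

Let $\sE=\sO(1)^m\oplus\sO^{n-m}$ over a field $K\supset k$. A map $\phi\colon\sE\to\sE(1)$ is a matrix of forms of degrees
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. It is determined by the matrices $\phi_0=\phi(1,0)$ and
$\phi_\infty=\phi(0,1)$, which have the same lower left corner, and by the coefficient $\Xi$ of $xy$, an arbitrary matrix of size
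$m\times(n-m)$. The automorphisms of $\sE$ that are the identity on $\sO(1)^m$ have the form
$$\begin{pmatrix}1&x\eta_0+y\eta_\infty\\0&\gamma\end{pmatrix}.$$

Assume that $e_1$ is block cyclic for $\phi_0$ and $\phi_\infty$, with companion bases $(v_j)$ and $(v'_j)$. There is a unique
choice of $\gamma$ and $\eta_0$ that makes $v_j=e_j$ for all $j$. There is then a unique $\eta_\infty$ that makes the top blocks of
$v'_2,\dots,v'_r$ zero. The equality of the lower left corners gives $v'_2=e_2$. Thus we arrive at a unique normal form
$$\phi_0=C,\qquad\phi_\infty=TC'T^{-1}.$$
Here $C$ and $C'$ are companion matrices, with first block rows $(c_j)$ and $(c'_j)$. The matrix $T=(v'_1,\dots,v'_r)$ lies in the
group $\sT$ of invertible matrices with first block row $(1,0,\dots,0)$ and first two block columns $e_1,e_2$. This group is $k$-rational
of dimension $m^2(r-1)(r-2)$. Any $C,C',T,\Xi$ define a map $\phi$ in normal form.

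Let $\phi'$ be the top block row of $\phi$, and let $\phi''\colon\sE\to\sO(1)^{n-m}$ be the remaining rows.
The map $\phi''$ depends only on $T$, and
$$\phi''=\begin{pmatrix}1&*\\0&x\psi_0+y\psi_\infty\end{pmatrix},$$
where $\psi_0$ and $\psi_\infty$ have $r-2$ block rows and $r-1$ block columns, and $\psi_0=(1\ \,0)$. By the uniqueness of
companion bases, applied to $\langle e_2,\dots,e_r\rangle$, the matrix $\psi_\infty$ determines $T$. Comparing dimensions, we see that
$T\mapsto\psi_\infty$ is dominant. For $\psi_\infty=(0\ \,1)$ the map $\phi''$ is surjective with kernel $\sO(2-r)^m$. These
conditions are open, so they hold for $T$ in a dense open set $\sT^\circ\subset\sT$.

For $T\in\sT^\circ$ let $\bk\colon\sO(2-r)^m\to\sE$ be the isomorphism onto this kernel such that $\bk(1,0)=e_r$. Then
$\bk(0,1)=Te_r\kappa(T)$ for an invertible matrix $\kappa(T)$. Put
$$\bq=\phi'\bk.$$
This is an $(m\times m)$-matrix of forms of degree $r$, and by (\ref{comp}) we have
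\begin{equation}
\bq(1,0)=c_r,\qquad\bq(0,1)=c'_r\,\kappa(T).\label{ends}
\end{equation}

\begin{lem}\label{q}
Fix $T\in\sT^\circ$, $C$ and $C'$.

{\rm (i)} The map that sends $\Xi$ to the $r-1$ middle coefficients of $\bq$ is an isomorphism of affine spaces.

{\rm (ii)} The inclusion of the first summand of $\sE(1)$ identifies the cokernels of $\bq$ and $\phi$.

{\rm (iii)} We have $\det\phi=\pm\det\bq$ and $\det\kappa(T)=1$.
\end{lem}
{\em Proof.} Let $\bk''$ consist of the lower $r-1$ blocks of $\bk$. It is a matrix of forms of degree $r-2$, and the
contribution of $\Xi$ to $\bq$ is $xy\,\Xi\,\bk''$. The transpose of $\bk''$ fits into an exact sequence
$$0\to\sO(-1)^{(r-2)m}\to\sO^{(r-1)m}\to\sO(r-2)^m\to0,$$
so it induces an isomorphism on global sections. This means that the $r-1$ coefficients of $\bk''$ form an invertible matrix,
which gives (i). Part (ii) is the snake lemma. Taking determinants of the exact sequence defined by $\bk$ and $\phi''$, we get
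$\det\phi=\varepsilon\det\bq$ for a constant $\varepsilon$ that depends only on $T$. Evaluating at $0$ and $\infty$ with $c_r=c'_r=1$, and
using (\ref{ends}), we obtain (iii). \hfill$\Box$

\medskip

Let $\Omega\subset E^m$ be the open set of rows $w$ such that the entries of $w,\theta w,\dots,\theta^{r-1}w$ form a basis of $E$.
Since $\theta$ is invertible, for $w\in\Omega$ there is a unique matrix $\bq_w$ of forms of degree $r$ with
$$w\,\bq_w(1,\theta)=0,\qquad\bq_w(1,0)=1.$$
The row $w$ maps the cokernel of $\bq_w(1,\theta)$ onto $E$. Comparing degrees, we see that this is an isomorphism and that
$\det\bq_w=h$. In particular, $\nu(w):=\bq_w(0,1)$ is in $\SL(m)$.

\begin{lem}\label{nu}
The morphism $\nu\colon\Omega\to\SL(m)$ is dominant.
\end{lem}
{\em Proof.} We can assume that $k$ is algebraically closed and $m\geq2$. Divide the eigenvalues of $\alpha$ into $r$ sets of size $m$.
Sourour's theorem \cite{Sou} says that a non-scalar invertible matrix is a product of two matrices with any prescribed
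eigenvalues, provided that the product of all these eigenvalues is its determinant. Hence a general element of $\SL(m)$
can be written as $\beta_1\cdots\beta_r$, where the spectra of the $\beta_i$ are our $r$ sets. The matrix
$\bq=(x+y\beta_1)\cdots(x+y\beta_r)$ has determinant $h$. An isomorphism of its cokernel with $E$ gives $w\in\Omega$ such that
$\bq_w=\bq$, and then $\nu(w)=\beta_1\cdots\beta_r$. \hfill$\Box$

\medskip

Now consider an element of $\sM_{m,a}(K)$ with $\phi$ in normal form and $T\in\sT^\circ$. The framing and Lemma \ref{q} (ii) identify the
cokernel of $\bq$ with $E_K$. The images of the standard generators form a row $w\in E_K^m$. Both matrices in (\ref{ends})
are invertible, so $w\in\Omega(K)$ and $\bq=\bq_wc_r$. Write $A=TA'$. Then
\begin{equation}
A'C=C'A',\qquad\det C=1,\qquad\det T\det A'=a,\qquad c'_r\,\kappa(T)\,c_r^{-1}=\nu(w).\label{sys}
\end{equation}
Conversely, let $(w,T,C,C',A')$ satisfy (\ref{sys}). By Lemma \ref{q} (i) there is a unique $\Xi$ such that $\bq=\bq_wc_r$.
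Then $\det\phi=h$, and $w$ determines the framing. So {\em the framed triples in normal form are the same as the solutions of}
(\ref{sys}).

The span of the entries of $w$ is the image of $\H^0(\sE(-1))$ in $E_K$. Thus it is an invariant of the framed triple. Choosing a basis $w$ of
this subspace is the same as choosing an identification of the subbundle of $\sE$ generated by $\H^0(\sE(-1))$ with $\sO(1)^m$.
Once this is done, the normal form is unique.

\subsection{Block Jacobi matrices}

To give $(C,C',A')$ with $A'C=C'A'$ is the same as to give a matrix $Y$ with two block cyclic vectors $u$ and $u'$, up to a change of
basis. Namely, $C$ and $C'$ are the companion matrices of $(Y,u)$ and $(Y,u')$, and $A'$ is the transition matrix between the two companion bases.
We have $\det A'=\Delta(Y,u)/\Delta(Y,u')$.

For $d_1,\dots,d_r,t_1,\dots,t_r\in\GL(m)$ define
$$Y=\begin{pmatrix}d_1&&&\\1&d_2&&\\&\ddots&\ddots&\\&&1&d_r\end{pmatrix}
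\begin{pmatrix}d_1&&&\\&d_2&&\\&&\ddots&\\&&&d_r\end{pmatrix}^{-1}
\begin{pmatrix}d_1&t_1&&\\&d_2&\ddots&\\&&\ddots&t_{r-1}\\&&&d_r\end{pmatrix},$$
and put $u=e_1$, $u'=e_rt_r$. The matrix $Y$ is block tridiagonal, with blocks $1$ below the diagonal and $t_1,\dots,t_{r-1}$ above it.

\begin{lem}\label{Jac}
This is a bijection between $\GL(m)^{2r}$ and the isomorphism classes of triples $(Y,u,u')$ in a non-empty open set. We have
$$\det Y=\prod_{i=1}^r\det d_i,\qquad(\det A')^{-1}=\pm\prod_{i=1}^r(\det t_i)^i,$$
$$c_r=(-1)^{r-1}d_1\cdots d_r,\qquad c'_r=(-1)^{r-1}(t_r^{-1}d_r)\cdots(t_1^{-1}d_1)\,t_1\cdots t_r.$$
\end{lem}
{\em Proof.} Let $V_i$ be the span of $u,\dots,Y^{i-1}u$, and define $V'_i$ in the same way from $u'$. Impose the open condition that these
two flags are opposite. Then $Y$ is block tridiagonal for the decomposition into the spaces $V_i\cap V'_{r+1-i}$. There is a unique
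block basis adapted to this decomposition which starts with $u$ and in which the blocks below the diagonal are $1$. It determines the
invertible matrices $t_1,\dots,t_r$. Impose the further open condition that the leading block minors of $Y$ are non-zero. Then the $d_i$ are
determined recursively by $Y_{11}=d_1$ and $Y_{ii}=d_i+d_{i-1}^{-1}t_{i-1}$. This proves the first statement.

We have $Y^ju\equiv e_{j+1}$ modulo $V_j$, and $Y^ju'\equiv e_{r-j}t_{r-j}\cdots t_r$ modulo $V'_j$. This gives the formula for
$\det A'$. By (\ref{comp}), $Y^{-1}uc_r\equiv Y^{r-1}u$ modulo $V_{r-1}$, and similarly for $u'$. Hence
$$(Y^{-1})_{r1}\,c_r=1,\qquad(Y^{-1})_{1r}\,t_rc'_r=t_1\cdots t_r.$$
Inverting the two bidiagonal factors of $Y$, we find
$$(Y^{-1})_{r1}=(-1)^{r-1}d_r^{-1}\cdots d_1^{-1},\qquad
(Y^{-1})_{1r}=(-1)^{r-1}d_1^{-1}t_1d_2^{-1}\cdots t_{r-1}d_r^{-1}.$$
The remaining formulae follow. \hfill$\Box$

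\medskip

Let $\sA\subset\sT^\circ\times\GL(m)^{2r}$ be defined by the two determinant conditions in (\ref{sys}), that is, by
\begin{equation}
\prod_{i=1}^r\det d_i=1,\qquad\det T=\pm a\prod_{i=1}^r(\det t_i)^i.\label{dets}
\end{equation}
They prescribe $\det d_1$ and $\det t_1$, so $\sA$ is geometrically integral. Define $\mu\colon\sA\to\SL(m)$ by
$\mu=c'_r\,\kappa(T)\,c_r^{-1}$. The last equation in (\ref{sys}) is $\mu=\nu(w)$.

\begin{lem}\label{mu}
The morphism $\mu$ is dominant, and $k(\sA)$ is purely transcendental over $k(\SL(m))$.
\end{lem}
{\em Proof.} Let $\sB$ be the variety of $(T,t_1,\dots,t_r,d_3,\dots,d_r)$ satisfying the second equation in (\ref{dets}).
It is $k$-rational. By Lemma \ref{Jac},
$$\mu=\gamma_1\,d_2\,t_1^{-1}d_1\,\gamma_2\,d_2^{-1}d_1^{-1},$$
where the matrices
$$\gamma_1=(t_r^{-1}d_r)\cdots(t_3^{-1}d_3)\,t_2^{-1},\qquad\gamma_2=t_1\cdots t_r\,\kappa(T)\,d_r^{-1}\cdots d_3^{-1}$$
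are functions on $\sB$. Over $\sB$ we replace $d_1,d_2$ by the new variables
$$P=d_2\gamma_2^{-1},\qquad Q=\gamma_2t_1^{-1}d_1P.$$
Then $[P,Q]=[P,\gamma_2t_1^{-1}d_1]$, so that
$$\mu=\gamma_1\,[P,Q]\,\gamma_2t_1^{-1}.$$
Since $\det Q=\det d_1\det d_2/\det t_1$, the first equation in (\ref{dets}) says that $\det Q$ is a given function on $\sB$.
There is no condition on $\det P$. By Lemma \ref{GL} over $k(\sB)$, the map $\sA\to\sB\times\SL(m)$ with second component $\mu$ is
dominant, and $k(\sA)$ is purely transcendental over $k(\sB\times\SL(m))$. \hfill$\Box$

\medskip

\noindent{\em Proof of Proposition \ref{R}.} The triples $(Y,u,u')$ with $\det Y=1$ form an irreducible variety. So, by Lemma \ref{Jac},
some geometric point of $\GL(m)^{2r}$ gives a cyclic $Y$ of determinant 1. Multiplying $t_r$ by a scalar, we can
also satisfy the second equation in (\ref{dets}). Thus $Y$ is cyclic on a dense open subset of $\sA$. By Lemma \ref{mu}, this subset contains
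a dense open set $\sA^\circ$ that is isomorphic over $\SL(m)$ to an open subset of $\SL(m)\times\A^e_k$, where
$$e=m^2(r-1)(r-2)+2rm^2-2-(m^2-1).$$
By Lemma \ref{nu}, the open set $\Omega'=\nu^{-1}(\mu(\sA^\circ))$ is not empty.

Sending $w$ to the span of its entries makes $\Omega$ a Zariski locally trivial $\GL(m)$-torsor over an open subset of the Grassmannian
of $m$-dimensional subspaces of $E$. The function field of the Grassmannian is infinite, so this torsor has a rational section with
values in $\Omega'$. Let $W\subset\Omega'$ be its image over a dense open set. It is $k$-rational of dimension $m(n-m)$. Define
$$R=W\times_{\SL(m)}\sA^\circ,$$
using the maps $\nu$ and $\mu$. This is a non-empty open subset of $W\times\A^e_k$, and
$$\dim R=m^2(r-1)+e=m^2r^2-1=n^2-1.$$
The points of $R$ are solutions of (\ref{sys}), so $R$ carries a family of framed triples. A framed triple in this family determines the span of $w$,
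hence $w\in W$, hence its normal form, and hence the point of $\sA^\circ$ by Lemma \ref{Jac}. All these steps commute with field extensions, and the
conditions under which they can be carried out can be checked after any field extension. So $R$ is a saturated subfunctor of $\sM_{m,a}$.
\hfill$\Box$

\section{Commutator equations}

\subsection{Main theorem}

For a proper variety $X$ we write $A_0(X)$ for the Chow group of zero-cycles of degree $0$.

\begin{theo}\label{main}
Let $k$ be a field, let $n\geq3$, and let $\alpha\in\SL(n)(k)$ be regular semisimple.

{\rm (i)} The variety $S_\alpha$ is geometrically integral of dimension $n^2-1$. It is birationally equivalent over $k$ to the norm
equation $(\ref{intro})$, with $K$ and $L$ as in \S\ref{normeq}.

{\rm (ii)} There is a dominant rational map $\P^{n^2-1}_k\dashrightarrow S_\alpha$ of degree $n$.

{\rm (iii)} If the characteristic polynomial of $\alpha$ is reducible over $k$, then $S_\alpha$ is $k$-rational.

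\noindent Assume now that ${\rm char}(k)=0$, and let $X$ be a smooth proper model of $S_\alpha$.

{\rm (iv)} We have $\Br(X)=\Br(k)$.

{\rm (v)} If $n$ is not a prime power, then $A_0(X_{k'})=0$ for every field $k'\supset k$. If $n$ is a power of a prime $\ell$, then these groups
are killed by $\ell$.

{\rm (vi)} If $k$ is a number field, then $X$ satisfies weak approximation.
\end{theo}
{\em Proof.} (i) This follows from Propositions \ref{irr} and \ref{birat}.

(ii) The polynomial $f$ has a root in $L$, so $Y(f,c)_L$ is $L$-rational. By Proposition \ref{Lrat} its function field is purely transcendental
over $k$. This field has degree $n$ over $k(S_\alpha)$.

(iii) Let $m$ be the greatest common divisor of the degrees of the closed points of $Z$. These are the degrees of the irreducible factors of the
characteristic polynomial, so $n=rm$ with $r\geq2$. Choose an integral linear combination ${\mathfrak d}$ of these points of degree $m$.
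By Lemma \ref{Hecke}, twisting by ${\mathfrak d}$ gives an isomorphism $\sM^\circ_{0,1}\cong\sM^\circ_{m,a}$ for some $a\in k^\times$. By
Lemma \ref{S}, it makes the dense open set $S_\alpha^\circ\subset S_\alpha$ where $F\in\sF^\circ$ a subfunctor of $\sM_{m,a}$. By (\ref{triv}), this subfunctor is defined
by the conditions
$$F\in\sF^\circ,\qquad\H^0(\Gamma,\sL(-{\mathfrak d})(-1))=0.$$

Let $R$ be the $k$-rational variety of Proposition \ref{R}. These conditions are open on $R$. By Lemma \ref{dim} they hold at some geometric point
of $R$, since $\sL(-{\mathfrak d})(-1)$ has degree $g-1$. Hence they hold at the generic point. Now Lemma \ref{crit} shows that
$S_\alpha^\circ$ and $R$ are birationally equivalent.

(iv), (vi) By (ii), $X(k)$ is Zariski dense. In particular, $\Br(k)\to\Br(X)$ is injective. The hypotheses of Proposition \ref{fib} hold by
Lemma \ref{codim} and Propositions \ref{birat} and \ref{good}.

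(v) For $0<j<n$ the $j$-element sets of eigenvalues of $\alpha$ define an \'etale $k'$-algebra of degree $\binom nj$. Over each of its field factors the
characteristic polynomial is reducible. By (iii), $X$ is rational over these fields, so its group $A_0$ vanishes there. Restriction and corestriction
show that $\binom nj$ kills $A_0(X_{k'})$. The greatest common divisor of these binomial coefficients is $\ell$ if $n$ is a power of a prime $\ell$, and is 1 otherwise.
\hfill$\Box$

\subsection{Complements}

A real polynomial of degree at least 3 is reducible, so part (iii) has the following consequence.

\begin{cor}
For $n\geq3$ and every regular semisimple $\alpha\in\SL(n)({\mathbb R})$, the variety $S_\alpha$ is rational over $\mathbb R$.
\end{cor}

Part (vi) extends to surface groups. The variety of homomorphisms from the fundamental group of a closed orientable surface of genus $\gamma\geq2$ to $\SL(n)$ is
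geometrically irreducible in characteristic zero \cite{RBKC}.

\begin{cor}
Let $k$ be a number field, $n\geq3$, and $\gamma\geq2$. The smooth locus of the variety $[A_1,B_1]\cdots[A_\gamma,B_\gamma]=1$ in $\SL(n)^{2\gamma}$
satisfies weak approximation.
\end{cor}
{\em Proof.} Forgetting $A_1$ and $B_1$ gives a dominant morphism to the rational variety $\SL(n)^{2\gamma-2}$. We restrict it to a dense open set where it is
smooth and $[A_1,B_1]$ is regular semisimple. Given local points at finitely many places, approximate their images by a $k$-point of the base. The fibre above it is a dense
open subset of some $S_\alpha$, and it has local points close to the given ones. It remains to apply Theorem \ref{main} (vi). \hfill$\Box$

\begin{rem}{\rm
The equation (\ref{intro}) makes sense for $n=2$. Then $D$ is a point $(\tau,\zeta)$, and (\ref{inc}) reads
$f(\zeta)=-(\tr(\alpha)-2)\tau(1-\tau)$. Since $f(\zeta)$ is a norm from $L$, the element $c=-\tau/(1-\tau)$ is equal to $\tr(\alpha)-2$ modulo norms.
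For ${\rm char}(k)\neq2$ this recovers the quaternion class $(\tr(B)^2-4,\tr(\alpha)-2)$ of \cite{BKS}. Proposition \ref{good} fails along the divisors
$\tr(B)=\pm2$, where the reduction of $f$ has no simple root. For $n\geq3$ this happens only in codimension at least 2.}
\end{rem}

The following case of the rationality problem is not settled by our results.

\begin{ques}
Let $n\geq3$, and suppose that the characteristic polynomial of $\alpha$ is separable and irreducible over $k$. Is $S_\alpha$ rational, or stably rational, over $k$?
\end{ques}

In characteristic zero, Theorem \ref{main} shows that a negative answer cannot be detected by the Brauer group, nor, unless $n$ is a prime power, by the Chow group of zero-cycles.

\end{document}
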